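\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hs}{\dot H^1_\sigma}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Fujita--Kato solution with measure-valued density]
{Global Fujita--Kato solution of 3-D inhomogeneous incompressible Navier--Stokes equations with measure-valued density}
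\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3-D inhomogeneous incompressible Navier--Stokes equations when the density is a nonnegative Radon measure, possibly singular and with arbitrary vacuum. If the mass of small balls is $O(r^{3-\alpha})$ with $\alpha<1$, we prove global existence and uniqueness for velocities that are small in a critical norm of Besov type. For $\alpha<\frac12$, smallness in $\dot B^{\frac12}_{2,\infty}\cap\dot B^{\frac12+\alpha}_{2,\infty}$ suffices, and $\alpha=0$ is the bounded case treated by Abidi, Gui and Zhang. We then find the exact growth condition for Lipschitz flows. If balls have mass at most $m(r)$ and $\int_0^1m(r)r^{-3}dr<\infty$, small compatible velocities generate unique global solutions with $\na u\in L^1(\R^+;L^\infty)$. If the integral diverges, there is a density with this growth for which no nonzero velocity generates a Lipschitz flow, even for a short time.
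\end{abstract}
\maketitle

\section{Introduction}
We consider, in $\R^+\times\R^3$, the Cauchy problem
\begin{equation}\label{INS}
\begin{cases}
\partial_t\rho+\dive(\rho u)=0,\\
\partial_t(\rho u)+\dive(\rho u\otimes u)-\Delta u+\na\Pi=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
It models a viscous incompressible fluid whose density $\rho$ is carried by the velocity $u$; see \cite{Li}. In this paper $\rho(t)$ is a nonnegative Radon measure. The system is invariant under the two-parameter scaling
\begin{equation}\label{scal}
(\rho,u)\mapsto\bigl(\lambda_1\rho,\ \lambda_1^{-1}\lambda_2u\bigr)\bigl(\lambda_1^{-1}\lambda_2^2t,\lambda_2x\bigr).
\end{equation}

For $\rho\equiv1$, Fujita and Kato \cite{FK} solved \eqref{INS} globally for small data in $\dot H^{\frac12}$. For variable density, the critical theory began with small perturbations of a constant \cite{D03,DM} and was extended to large regular densities in \cite{AGZ12}. Zhang \cite{Z} reached densities that are merely bounded above and below, with $u_0$ small in $\dot B^{\frac12}_{2,1}$, and Danchin and Wang \cite{DW} proved that his solution is unique. Hao, Shao, Wei and Zhang \cite{HSWZ} treated small data in $\dot H^{\frac12}$. Our starting point is the following refinement, due to Abidi, Gui and Zhang.

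\begin{thm}[\cite{AGZ}]\label{thmAGZ}
Let $0<c_0\le\rho_0\le C_0$ and let $u_0\in\dot H^{\frac12}$ be divergence free. If $\|u_0\|_{\dot B^{1/2}_{2,\infty}}\le\mathfrak c(c_0,C_0)$, then \eqref{INS} has a unique global solution, with $u\in C([0,\infty);\dot H^{\frac12})$ and $t^{\frac12}\na u\in L^2(\R^+;L^\infty)$. If also $u_0\in\dot B^{\frac12}_{2,1}$, then $\na u\in L^1(\R^+;L^\infty)$.
\end{thm}

Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} then removed the lower bound on $\rho_0$ and the assumption $u_0\in\dot H^{\frac12}$. Rougher velocities are treated in \cite{HSWZZ} for densities close to a constant, and in \cite{HN} for $C^1$ or $C^2$ densities. In all these works the density is a bounded function. Adogbo, Mucha and Szlenk \cite{AMS} asked how far the class of densities can be enlarged. In two dimensions they obtained global unique solutions for densities of Yudovich type, and local or small-data solutions for densities in $L^p$, $p>3$. We know of no well-posedness result for \eqref{INS} with a singular density.

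Our aim is to replace the pointwise bounds on $\rho_0$ by a bound on the mass of balls, and to find the weakest such bound that still produces Lipschitz flows.

We call $\omega:(0,\infty)\to(0,\infty)$ a \emph{profile} if $\omega$ is nonincreasing and $r^{5/4}\omega(r)$ is nondecreasing. (The second requirement is a normalization; see Remark \ref{rmk}(2).) We set
$$
m(r)=r^3\omega(r),\qquad \tau(r)=r^2\omega(r),\qquad E(r)=\bigl(r/\omega(r)\bigr)^{\frac12},
$$
and let $\ell$ be the inverse function of $\tau$. An eddy of size $r$ and density $\omega(r)$ has mass $m(r)$ and viscous time $\tau(r)$, and its kinetic energy at unit Reynolds number is $E(r)^2$. We assume throughout that
\begin{equation}\label{H}
\rho_0(B(x,r))\le m(r)\qquad\forall\,x\in\R^3,\ r>0.
\end{equation}
We solve \eqref{INS} in two cases, each with its own exponent $\eta$.
\begin{itemize}
\item[(F)] $r^\alpha\omega(r)$ is nondecreasing for some $\alpha\in[0,1)$. Here $\eta=\frac{1-\alpha}2$.
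\item[(D)] $\int_0^1\omega(r)\,dr<\infty$ and $\omega$ is constant on $[1,\infty)$. Here $\eta=0$.
\end{itemize}

Let $H=L^2(\rho_0;\R^3)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $\Hs$ be the space of divergence free fields in $L^6$ with gradient in $L^2$. We identify $\varphi\in\Hs$ with the pointwise limit of $e^{s^2\Delta}\varphi$ as $s\to0$, which exists $\rho_0$-a.e.\ (Lemma \ref{trace}), and we put $V=\Hs\cap H$. The initial velocity is an element of $\Hs+H$, defined $\rho_0$-a.e. For $\theta>0$, let $R_\theta u_0$ be the minimizer in $\Hs$ of
$$z\mapsto\|z-u_0\|^2+\theta\|\na z\|_{L^2}^2 .$$
This is one implicit Euler step for the Stokes system with density $\rho_0$. We measure $u_0$ by the numbers
\begin{equation}\label{epj}
\ep_j=E(2^j)^{-1}\bigl\|u_0-R_{\tau(2^j)}u_0\bigr\|,\qquad j\in\Z .
\end{equation}
Their supremum is a Besov norm in the resolvent form of Komatsu \cite{Ko}. It is invariant under \eqref{scal}, with $\lambda_2$ a power of $2$, when $\omega$ is rescaled along with $\rho_0$.

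\begin{defi}\label{def}
A pair $(\rho,u)$ is a \emph{strong solution} on $[0,T]$ if $u\in L^2(0,T;\Hs)\cap L^1(0,T;C_b)$ and there are a Borel map $X(t,a)$ and $f\in L^1(0,T;H)$ with $\int_0^t\|f\|\,ds=O(t^{1/4})$ such that:
\begin{itemize}
\item[(S1)] $X(t,a)=a+\int_0^tu(s,X(s,a))\,ds$ for $\rho_0$-a.e.\ $a$, and $\rho(t)=X(t)_\#\rho_0$;
\item[(S2)] $u(t,X(t))=u_0-\int_0^tf\,ds$ for a.e.\ $t$;
\item[(S3)] for a.e.\ $t$, $\int\na u:\na\varphi\,dx=\langle f,\varphi(X)\rangle$ for all $\varphi\in\Hs\cap L^2(\rho(t))$.
\end{itemize}
It is \emph{admissible} if, for all $t,r>0$ and $x\in\R^3$,
\begin{equation}\label{adm}
\rho(t)(B(x,r))\le27\,m(r)\max\{1,\ell(t)/r\}^\eta .
\end{equation}
\end{defi}

Thus $-f$ is the material derivative $D_tu$ along the flow, and strong solutions satisfy \eqref{INS} in the sense of distributions. If $\rho_0\ge c_0\,dx$, then $V$ is the space of divergence free $H^1$ fields, and for an admissible solution it suffices to check (S3) on smooth compactly supported fields. When $\rho_0$ is a function whose symmetric decreasing rearrangement obeys \eqref{H}, condition \eqref{adm} holds for every measure preserving flow.

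Our results are as follows.

\begin{thm}\label{thmF}
Assume \eqref{H} and {\rm(F)}. There are $\mathfrak c,C>0$, depending only on $\alpha$, such that if $u_0\in\Hs+H$ and
$$\ep:=\sup_{j\in\Z}\ep_j\le\mathfrak c,$$
then \eqref{INS} has a global admissible strong solution, and it is the only admissible strong solution on each interval $[0,T]$. For all $t>0$,
\begin{equation}\label{estF}
t\|\na u(t)\|_{L^\infty}+\frac{t}{\ell(t)}\|u(t)\|_{L^\infty}+\frac{t}{E(\ell(t))}\|D_tu(t)\|_{L^2(\rho(t))}\le C\ep(t),
\end{equation}
where $\ep(t)=\sum_j\ep_j\min\{2^j/\ell(t),\ell(t)/2^j\}^\eta$. In particular, for $1\le q\le\infty$,
\begin{equation}\label{estq}
\bigl\|t\|\na u(t)\|_{L^\infty}\bigr\|_{L^q(\R^+;dt/t)}\le C\|(\ep_j)\|_{\ell^q}.
\end{equation}
\end{thm}

\begin{col}\label{cor}
Let $0\le\alpha<1$ and $\rho_0(B(x,r))\le C_0(r^3+r^{3-\alpha})$ for all $x$ and $r$. Theorem \ref{thmF} applies to every divergence free $u_0$ that is small in
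\begin{itemize}
\item[(1)] $\dot B^{\frac12}_{2,\infty}\cap\dot B^{\frac12+\alpha}_{2,\infty}$, if $\alpha<\frac12$;
\item[(2)] $\dot B^{\frac12}_{2,\infty}\cap\dot H^1$, if $\alpha=\frac12$;
\item[(3)] $\dot B^{\frac12}_{2,\infty}\cap\dot B^{s}_{2,\infty}$ with $s=\frac{1+\alpha}{2-\alpha}$, if $\alpha>\frac12$ and in addition $\rho_0\ge c_0\,dx$.
\end{itemize}
The smallness depends only on $\alpha$, $C_0$ and, in {\rm(3)}, on $c_0$. In {\rm(1)}, $\|(\ep_j)\|_{\ell^q}\lesssim\|u_0\|_{\dot B^{1/2}_{2,q}\cap\dot B^{1/2+\alpha}_{2,q}}$.
\end{col}

\begin{thm}[Lipschitz flows at the endpoint]\label{thmD}
Assume \eqref{H} and {\rm(D)}. Let $u_0\in V$ and $g\in H$ satisfy the compatibility condition
\begin{equation}\label{pair}
\int\na u_0:\na\varphi\,dx=\langle g,\varphi\rangle\qquad\forall\,\varphi\in V .
\end{equation}
There are $\mathfrak c,C>0$, depending only on $\omega$, such that if $\ep:=\|u_0\|+\|g\|\le\mathfrak c$, then \eqref{INS} has a global admissible strong solution, unique on each interval $[0,T]$, and
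\begin{equation}\label{estD}
\int_0^\infty\|\na u\|_{L^\infty}dt+\sup_{t>0}\Bigl(t\|\na u\|_{L^\infty}+(1+t)\|D_tu\|_{L^2(\rho)}\Bigr)\le C\ep .
\end{equation}
If $\rho_0\ge c_0\,dx$, this applies to every divergence free $u_0$ that is small in $H^2$.
\end{thm}

\begin{thm}[Necessity of the integral condition]\label{thmN}
Let $\omega$ be a profile with $\int_0^1\omega\,dr=\infty$. There is a nonnegative $\nu\in L^1(\R^3)$ with $\int_{B(x,r)}\nu\,dy\le m(r)$ for all $x$ and $r$ that has the following property. If $(\rho,u)$ is a strong solution on some $[0,T]$ with $\rho_0=(1+\nu)\,dx$ and
$$\na u\in L^1(0,T;L^\infty)\cap L^2_{\rm loc}((0,T];L^\infty),$$
then $u_0=0$.
\end{thm}

\begin{rmk}\label{rmk}
\begin{itemize}
\item[(1)] For $\alpha=0$, Corollary \ref{cor} has the hypotheses of the large-density theorem of \cite{HSWZZ}, and \eqref{estq} with $q=2,1$ gives the two Lipschitz bounds of Theorem \ref{thmAGZ}. For $\alpha>0$ one may take, for instance, Lebesgue measure plus the Hausdorff measure of a self-similar Cantor set of dimension $3-\alpha>2$. Functions in $L^\infty+L^{p,\infty}$, $p>3$, correspond to $\alpha=3/p$.

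\item[(2)] Let $M(r)=\sup_x\rho_0(B(x,r))$. Theorem \ref{thmD} applies exactly when
$$\int_0^1M(r)\,r^{-3}\,dr<\infty .$$
Indeed, $\omega(r)=\sup_{s>0}\min\{1,s/r\}^{5/4}M(s)s^{-3}$, frozen for $r\ge1$, is then a profile satisfying (D). This allows measures carried by sets of Hausdorff dimension two, and all functions in $L^\infty+L^{3,1}$. For $\omega(r)=1/(r\log(e/r))$ near $0$, the function $\nu$ of Theorem \ref{thmN} lies in $L^{3,q}$ for every $q>1$. So $L^{3,1}$ is the optimal Lorentz space.

\item[(3)] Theorem \ref{thmN} excludes Lipschitz flows only. We do not decide uniqueness when $\int_0^1\omega=\infty$. (For the inertialess transport--Stokes system, uniqueness is known in $L^3$ and slightly beyond \cite{MS,In}.) Mass carried by a smooth surface is not covered. Nor do we prove that the index $s$ in Corollary \ref{cor}(3) is optimal.
\end{itemize}
\end{rmk}

\noindent{\bf Scheme of the proof and organization of the paper.}
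Let $\Gamma$ be the Stokeslet. Along the flow, \eqref{INS} is formally the equation
$$\dot X(a)+\int\Gamma\bigl(X(a)-X(b)\bigr)\ddot X(b)\,d\rho_0(b)=0$$
in the fixed Hilbert space $H$. The integral operator is positive. Its time derivatives can be bounded from the size of $\Gamma$ and the mass of balls, so no pointwise information on the density is needed.

Several ingredients are borrowed. The splitting of the velocity into solutions of the linearized equation comes from \cite{Z}, and time-weighted bounds on $D_tu$ go back to Hoff \cite{Ho}. Lagrangian proofs of uniqueness for \eqref{INS} go back to \cite{DM}. Beating a small multiple of $1/t$ by a power of $t$ is the device of \cite{HSWZZ}. Condition \eqref{pair} is that of Choe and Kim \cite{CK}, and our approximate solutions are systems of regularized Stokeslets \cite{Co}.

Section \ref{S2} contains the potential estimates. Sections \ref{S3}, \ref{S4} and \ref{S5} prove Theorems \ref{thmF}, \ref{thmD} and \ref{thmN}. The facts on the Stokeslet, traces and approximation of the data are in Appendix \ref{SA}.

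\medskip\noindent{\bf Notations:}
Constants in $\lesssim$ depend only on $\alpha$ in case (F) and only on $\omega$ in case (D). A dot, or a prime on an operator, denotes a time derivative. The norms $\|\cdot\|_{L^q}$ refer to Lebesgue measure, and $\|\cdot\|_q$, $\|\cdot\|=\|\cdot\|_2$ refer to $\rho_0$ or to its restriction $\mu$ below. Besov spaces and the operators $\dot\Delta_j,\dot S_j$ are those of \cite{BCD}. We write $\varphi_s=e^{s^2\Delta}\varphi$ and $\Gamma_s=e^{s^2\Delta}\Gamma$, and
$$k(r)=r\omega(r),\qquad A(r)=\int_0^r\omega\,ds\ \ge k(r).$$

\section{Preliminaries}\label{S2}
The following relations will be used without further mention:
$$m=r\tau,\qquad m^{-\frac12}=k^{\frac12}/\tau,\qquad E^{-1}=k^{\frac32}/\tau=m^{\frac12}r^{-2}.$$
For $\lambda\ge1$ we have $m(\lambda r)\le\lambda^3m(r)$, $\tau(\lambda r)\le\lambda^2\tau(r)$ and $E(\lambda r)\ge\lambda^{1/2}E(r)$. In case (F), also $k(\lambda r)\ge\lambda^{1-\alpha}k(r)$ and $A\lesssim k$. Since $d\tau/\tau\le2\,dr/r$,
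\begin{equation}\label{chg}
\int_0^t\ell(s)\frac{ds}s\le2\ell(t),\qquad\int_0^tk(\ell(s))\frac{ds}s\le2A(\ell(t)).
\end{equation}

Let $Q\subset\R^3$ be a Borel set, $\mu=\rho_0|_Q$, $h\ge0$ and $\ell>0$. For a Borel map $X:Q\to\R^3$ put $d=d(x,b)=h+|x-X(b)|$. We say that $X$ is \emph{$(\ell,h)$-regular} if
\begin{equation}\label{reg}
\mu\{b:\ d(x,b)\le r\}\le27\,m(r)\max\{1,\ell/r\}^\eta\qquad\forall\,x,r .
\end{equation}
In case (D) the parameter $\ell$ plays no role. In this section $X$ is $(\ell,h)$-regular and $r\ge\ell$. Functions of $x$ are also viewed as functions of the label $a$, through $x=X(a)$. The kernel $d$ is then symmetric.

\begin{lem}\label{L1}
For every $x$,
\begin{gather*}
\int_{d\le r}d^{-2}d\mu\lesssim A(r),\qquad\int_{d\le r}d^{-\beta}d\mu\lesssim m(r)r^{-\beta}\quad(0\le\beta\le\tfrac32),\\
\int_{d>r}d^{-\beta}d\mu\lesssim_\beta m(r)r^{-\beta}\quad(\beta>3).
\end{gather*}
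\end{lem}
\begin{proof}
Sum over dyadic shells $d\approx s$. For $s\ge r$ the mass is $\lesssim m(r)(s/r)^3$, and for $s\le r$ it is $\lesssim m(r)(s/r)^{7/4}$. This gives the last two bounds. For the first, the shell contributes $\lesssim k(r)(s/r)^\eta$ in case (F) and $\lesssim s\omega(s)$ in case (D).
\end{proof}

We define
\begin{gather*}
\cK\phi(x)=\int d^{-2}|\phi|\,d\mu,\qquad\cB(\psi,\phi)=|\psi|\,\cK\phi+\cK(|\psi||\phi|),\\
N_r(\phi)=A(r)\|\phi\|_\infty+E(r)^{-1}\|\phi\| .
\end{gather*}

\begin{lem}\label{L2}
We have $\sup_x\cK\phi\lesssim N_r(\phi)$, and
$$\|\cB(\psi,\phi)\|_\infty\lesssim\|\psi\|_\infty N_r(\phi),\qquad\|\cB(\psi,\phi)\|\lesssim\min\bigl\{N_r(\psi)\|\phi\|,\ \|\psi\|N_r(\phi)\bigr\}.$$
\end{lem}
\begin{proof}
By Lemma \ref{L1} and Schur's test, the part $d\le r$ of $\cK$ has norm $\lesssim A(r)$ on every $L^q(\mu)$. The part $d>r$ is bounded pointwise by $CE(r)^{-1}\|\phi\|$. The first two bounds follow, and so does
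$$\||\psi|\cK\phi\|\lesssim\min\{N_r(\psi)\|\phi\|,\|\psi\|N_r(\phi)\}.$$
By symmetry of the kernel, $\cK(|\psi|\,\cdot)$ and $|\psi|\cK$ have the same norm on $L^2(\mu)$. Applying this, and the same fact with $\phi$ in place of $\psi$, bounds the second term of $\cB$.
\end{proof}

In case (F) the velocity will not belong to $H$. We control it instead by
$$[v]=\sup_{s>0}\ \sup_{\mu(S)\le m(s)}s^{-2}\int_S|v|\,d\mu,$$
which is the $L^{3,\infty}$ norm when the density and the profile are constant.

\begin{lem}\label{L3}
In case {\rm(F)}, $\|\cB(v,\phi)\|\lesssim\bigl([v]+k(\ell)\|v\|_\infty\bigr)\|\phi\|$.
\end{lem}
\begin{proof}
We follow Hedberg's method \cite{He}. Normalize $[v]+k(\ell)\|v\|_\infty\le1$. By duality it suffices to bound $|v|\cK\phi$, and the part $d\le\ell$ is handled by Schur's test. As $\mu$ has no atoms, $[v]\le1$ implies
\begin{equation}\label{dist}
\mu\{|v|>1/k(s)\}\le m(s)\qquad\forall\,s>0 .
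\end{equation}
Let $\cM\phi=\sup_{s\ge\ell}m(s)^{-1}\int_{d\le s}|\phi|\,d\mu$. By \eqref{reg}, $\cM$ is bounded on $L^\infty(\mu)$. By Vitali's lemma and the doubling of $m$, it is of weak type $(1,1)$.

Where $v(a)\ne0$, define $r_a\ge\ell$ by $k(r_a)|v(a)|=1$. Let $q\in\{1,\frac52\}$. Use dyadic shells for $\ell<d\le r_a$, and H\"older's inequality with Lemma \ref{L1} for $d>r_a$. This gives
$$|v(a)|\int_{d>\ell}d^{-2}|\phi|\,d\mu\lesssim\cM\phi(a)+m(r_a)^{-\frac1q}\|\phi\|_q .$$
By \eqref{dist}, the function $m(r_a)^{-1/q}$ has quasi-norm at most $1$ in $L^{q,\infty}(\mu)$. So the operator on the left is of weak type $(q,q)$ for both values of $q$, and Marcinkiewicz's theorem concludes the proof.
\end{proof}

When $h>0$ and $\mu$ is finite, we set
$$\cS\phi(x)=\int\Gamma_h(x-X(b))\phi(b)\,d\mu(b),\qquad\cT\phi=(\cS\phi)(X),\qquad\cP\phi=\int_{d\le r}d^{-1}|\phi|\,d\mu .$$

\begin{lem}\label{L4}
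The operator $\cT$ is symmetric and $\|\na\cS\phi\|_{L^2}^2\le\langle\cT\phi,\phi\rangle$. With $m,\tau,A$ evaluated at $r$,
\begin{gather}
|\cS\phi|\lesssim\cP\phi+r^{-\frac12}\langle\cT\phi,\phi\rangle^{\frac12}+\tau m^{-\frac12}\|\phi\|,\label{Sa}\\
\|\cS\phi\|_{L^\infty}\lesssim A^{\frac12}\bigl(\tau^{-1}\|\cT\phi\|+\|\phi\|\bigr),\label{Sb}\\
\|\cP\phi\|_\infty\lesssim\tau\|\phi\|_\infty,\qquad\|\cP^2\phi\|_\infty\lesssim\tau^2m^{-\frac12}\|\phi\|.\label{Sc}
\end{gather}
\end{lem}
\begin{proof}
Let $\mathbb P$ be the Leray projector and $\vartheta=X_\#(\phi\mu)$. Then
\begin{equation}\label{four}
\langle\cT\phi,\phi\rangle=(2\pi)^{-3}\int e^{-h^2|\xi|^2}|\xi|^{-2}|\widehat{\mathbb P\vartheta}|^2d\xi .
\end{equation}
The quantity $\|\na\cS\phi\|_{L^2}^2$ is the same integral with $2h^2$ in place of $h^2$. Next, $\|(\cS\phi)_r\|_{L^\infty}\lesssim r^{-1/2}\|\na\cS\phi\|_{L^2}$. By \eqref{ker}, the kernel of $\cS\phi-(\cS\phi)_r$ is $\lesssim\min\{d^{-1},r^2d^{-3}\}$. Lemma \ref{L1} now gives \eqref{Sa}. It also gives $\cP\phi\lesssim A^{1/2}\|\phi\|$, whence \eqref{Sb} because $\tau/r=k\le A$.

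The first bound in \eqref{Sc} is Lemma \ref{L1} with $\beta=1$. Young's inequality for kernels, with $\beta=\frac32$ and $\beta=\frac65$, gives $\|\cP\phi\|_6\lesssim m^{2/3}r^{-1}\|\phi\|$ and $\|\cP\phi\|_\infty\lesssim m^{5/6}r^{-1}\|\phi\|_6$. Composing these proves the second bound.
\end{proof}

\section{The proof of Theorem \ref{thmF}}\label{S3}
The three propositions of this section hold in both cases (F) and (D).

We first define the approximate solutions. Partition a cube $Q$ into cubic cells of diameter $h>0$, discard the cells of zero mass, and let $\pi(a)$ be the center of the cell containing $a$. In the finite-dimensional space of functions that are constant on cells, we solve
\begin{equation}\label{ode}
\dot X=v,\qquad\dot v=-f,\qquad v=\cT f,\qquad X(0)=\pi,
\end{equation}
with $f(0)$ prescribed. Here $\cT=\cT(t)$ is the operator associated with $X(t)$.

Suppose the particles occupy distinct points. If \eqref{four} vanishes, then a finite sum of vector Dirac masses is curl free, so $\phi=0$. Hence $\cT$ is invertible, and \eqref{ode} has a smooth maximal solution on some $[0,T^*)$. The field $u=\cS f$ is smooth and divergence free, and $\dot X=u(t,X)$. By \eqref{H}, $X(0)$ is $(\ell,h)$-regular for every $\ell>0$.

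From now on $\ell=\ell(t)$. Unless another argument is shown, $m,k,A,E$ and $N$ are evaluated at $\ell(t)$. Put
\begin{gather*}
\Lambda=N(f),\qquad\mathfrak b=\sup_{\|\phi\|\le1}\|\cB(v,\phi)\|,\\
\Theta(t)=\mathfrak b+A\|u\|_{L^\infty}+t\|\na u\|_{L^\infty}+t\Lambda .
\end{gather*}
In case (D) we add $\int_0^t(\|\na u\|_{L^\infty}+\Lambda)\,ds$ to $\Theta$. This integral is finite by \eqref{chg}, since $E^{-1}=k^{3/2}/t$. The function $\Theta$ is continuous and $\Theta(0+)=\mathfrak b(0)$. Finally, let
$$\cF[\phi](t)=\Bigl(t^{-3}\int_0^ts^2\|\phi\|^2ds\Bigr)^{\frac12},\qquad\cR=A^{\frac32}\cF[f].$$

\begin{prop}\label{P1}
There is $\kappa\in(0,\frac1{10})$ such that, if $\Theta\le\kappa$ on $(0,T]$, the following hold for $0<t\le T$.
\begin{itemize}
\item[(i)] $X(t)$ is $(\ell(t),h)$-regular.
\item[(ii)] Let $\cT\dot w+w=0$ and $\phi=-\dot w$. Then $\|w\|$ and $\langle\cT\phi,\phi\rangle$ are nonincreasing, $\int_0^T\langle\cT\phi,\phi\rangle\,ds\le\|w(0)\|^2$, and for every $t_0>0$
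\begin{equation}\label{lin}
\|\phi(t)\|+\cF[\phi](t)\lesssim\frac{\|w(0)\|+t_0\|\phi(0)\|}{t+t_0}.
\end{equation}
\item[(iii)] $\|f\|+t\|\dot f\|\lesssim\cF[f]$, and
\begin{equation}\label{lip}
t\|\na u\|_{L^\infty}+t\Lambda+\Bigl(\int_{t/2}^ts^3N_{\ell(s)}(\dot f)^2ds\Bigr)^{\frac12}\lesssim\cR(t).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Since $\|u\|_{L^\infty}\le\kappa/k=\kappa\ell/t$, \eqref{chg} shows that trajectories move by at most $2\kappa\ell(s)$ during $[0,s]$. Let $S=\{b:d(x,b)\le r\}$ at time $t$. This set is empty unless $h\le r$. If $r\ge\ell(t)$, then $S\subset B(x,3r)$ and \eqref{H} applies.

Let $r<\ell(t)$ in case (F), and take $s=\tau(r)$. The backward flow from $t$ to $s$ has Lipschitz constant at most $(t/s)^\kappa\le(\ell/r)^{2\kappa}$. So $S$ lies in a ball of radius $3r(\ell/r)^{2\kappa}$, which gives \eqref{reg} if $6\kappa\le\eta$. In case (D) the backward flow from $t$ to $0$ is $2$-Lipschitz, so $S$ lies in a ball of radius $3r$.

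(ii) By (i), \eqref{ker} and Lemma \ref{L2}, $\|\na u\|_{L^\infty}\lesssim\Lambda$. Hence $|v(a)-v(b)|\lesssim\Lambda d$. Differentiating $\Gamma_h(X(a)-X(b))$ in time, we obtain the pointwise bounds
\begin{equation}\label{Tk}
\begin{gathered}
|\cT'\phi|\lesssim\cB(v,\phi),\qquad|\cT''\phi|\lesssim\cB(f,\phi)+\Lambda\cB(v,\phi),\\
|\cT'''\phi|\lesssim\cB(\dot f,\phi)+\Lambda\cB(f,\phi)+\Lambda^2\cB(v,\phi).
\end{gathered}
\end{equation}
For small $\kappa$, Lemma \ref{L2} then gives
\begin{equation}\label{Tn}
\|\cT'\phi\|\le\tfrac1{10}\|\phi\|,\qquad\|\cT''\phi\|\lesssim\Lambda\|\phi\|,\qquad\|\cT'''f\|\lesssim\Lambda\|\dot f\|+\Lambda^2\|f\|.
\end{equation}

Suppose that $\cT\dot\psi+(1+i\cT')\psi=F$ with $i\in\{1,2,3\}$. Then
$$\tfrac d{dt}\langle\cT\psi,\psi\rangle=-2\|\psi\|^2-(2i-1)\langle\cT'\psi,\psi\rangle+2\langle F,\psi\rangle,$$
and therefore
\begin{equation}\label{en}
\tfrac d{dt}\langle\cT\psi,\psi\rangle+\|\psi\|^2\le2\|F\|^2 .
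\end{equation}
Multiply by $t^{n}$ with $n\ge2$, use $\langle\cT\psi,\psi\rangle\le\|\cT\psi\|\|\psi\|$ and apply Young's inequality. This gives
\begin{equation}\label{wen}
\int_0^ts^{n}\|\psi\|^2ds\lesssim_n\int_0^t\bigl(s^{n-2}\|\cT\psi\|^2+s^{n}\|F\|^2\bigr)ds .
\end{equation}

Differentiating $w=\cT\phi$ yields
\begin{equation}\label{eqs}
\cT\dot\phi+(1+\cT')\phi=0,\qquad\cT\ddot\phi+(1+2\cT')\dot\phi=-\cT''\phi .
\end{equation}
The first assertions of (ii) follow from $\frac d{dt}\|w\|^2=-2\langle\cT\phi,\phi\rangle$ and \eqref{en}. By \eqref{wen} with $\psi=\phi$ and $n=2$, $\cF[\phi]\lesssim\|w(0)\|/t$. By \eqref{en} with $\psi=\phi-\phi(0)$ and $F=-(1+\cT')\phi(0)$, we have $\int_0^t\|\phi\|^2ds\lesssim t\|\phi(0)\|^2$, so $\cF[\phi]\lesssim\|\phi(0)\|$. This proves \eqref{lin} for $\cF[\phi]$.

Next, \eqref{wen} with $\psi=\dot\phi$ and $n=4$, together with $s\Lambda\le1$, gives $\int_0^ts^4\|\dot\phi\|^2ds\lesssim t^3\cF[\phi]^2$. Integrating $\frac d{ds}(s^3\|\phi\|^2)$, we conclude that $\|\phi(t)\|\lesssim\cF[\phi](t)$.

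(iii) All of (ii) applies to $(w,\phi)=(v,f)$. One more differentiation gives
\begin{equation}\label{eq3}
\cT\dddot f+(1+3\cT')\ddot f=F_3:=-3\cT''\dot f-\cT'''f .
\end{equation}
By \eqref{Tn} and \eqref{eqs},
\begin{equation}\label{F3}
\|\cT\ddot f\|\lesssim\|\dot f\|+\Lambda\|f\|,\qquad\|F_3\|\lesssim\Lambda\bigl(\|\dot f\|+\Lambda\|f\|\bigr).
\end{equation}
So \eqref{wen} with $n=6$ gives $\int_0^ts^6\|\ddot f\|^2ds\lesssim t^3\cF[f]^2$. Integrating $\frac d{ds}(s^5\|\dot f\|^2)$, we get $t\|\dot f\|\lesssim\cF[f]$.

We have $\|v\|_\infty\le\kappa/A$ and $\|f\|_\infty\le\Lambda/A$. So \eqref{Tk} and Lemma \ref{L2} give
\begin{equation}\label{Tinf}
A\|\cT'\phi\|_\infty\lesssim\kappa N(\phi),\qquad A\|\cT''f\|_\infty\lesssim\Lambda^2 .
\end{equation}
Insert \eqref{Tinf} and \eqref{Sb} into the identities
$$f=-\cT\dot f-\cT'f,\qquad\dot f=-\cT\ddot f-2\cT'\dot f-\cT''f,$$
and recall that $E^{-1}\le A^{3/2}/t$. After absorbing the terms with a factor $\kappa$, we find
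$$\Lambda\lesssim A^{\frac32}\bigl(t^{-1}\|f\|+\|\dot f\|\bigr),\qquad N(\dot f)\lesssim A^{\frac32}\bigl(t^{-2}\|f\|+t^{-1}\|\dot f\|+\|\ddot f\|\bigr)+\Lambda^2 .$$
These bounds imply \eqref{lip}.
\end{proof}

If $\Theta\le\kappa$ on $(0,T^*)$, then $T^*=\infty$. Indeed, otherwise the bounds on $u$ and $\na u$ near $T^*$ would keep the velocities bounded and the particles apart, and the solution could be continued.

\begin{prop}\label{P2}
Consider global solutions of \eqref{ode}, indexed by $n$, with $Q_n\uparrow\R^3$, $h_n\to0$, $\Theta\le\kappa$ and $\cR\lesssim\ep$. Suppose that $v^n(0)\to u_0$ in $L^2_{\rm loc}(\rho_0)$, and that $\|\na u^n\|_{L^2}^2$ is bounded in $L^1(0,1)$ and, locally uniformly, for $t>0$. Then a subsequence converges to a global admissible strong solution, for which
\begin{equation}\label{uq}
t\|\na u\|_{L^\infty}+tN(f)+\Bigl(\int_{t/2}^ts^3N_{\ell(s)}(\dot f)^2ds\Bigr)^{\frac12}\lesssim\ep .
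\end{equation}
For every $t>0$, $u^n(t)\to u(t)$ locally uniformly and $f^n(t)\rightharpoonup f(t)$ in $H$.
\end{prop}

\begin{proof}
Extend $f^n$ by zero outside $Q_n$. Let $\Phi^n$ be the flow of $u^n$, so that $X^n=\Phi^n\circ\pi_n$. For $0<s\le t$,
$$|\Phi^n(t,x)-\Phi^n(t,y)|\le(t/s)^\kappa\bigl(|x-y|+\ell(s)\bigr),$$
and $s^{-\kappa}\ell(s)\to0$ as $s\to0$. Since also $\|u^n\|_{L^\infty}\le\ell/t$, the flows are equicontinuous. Along a subsequence they converge locally uniformly to a map $X$. By Fatou's lemma, $\rho(t)=X(t)_\#\rho_0$ satisfies \eqref{adm}.

By Proposition \ref{P1}(iii), $\|f^n\|+t\|\dot f^n\|\lesssim\ep E(\ell(t))/t$. We may therefore assume that $f^n(t)\rightharpoonup f(t)$ for every $t>0$. Since $E(\ell(t))=O(t^{1/4})$ as $t\to0$, we have $\int_0^t\|f\|\,ds=O(t^{1/4})$.

Fix $t>0$. For $\varphi\in\Hs$,
$$\int\na u^n:\na\varphi\,dx=\langle f^n,\varphi_{h_n}(X^n)\rangle .$$
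By Lemma \ref{trace}, the maps $\varphi\mapsto1_{Q_n}\bigl(\varphi_{h_n}(X^n)-\varphi(X)\bigr)$ are uniformly bounded from $\Hs$ to $H$. They tend to zero on smooth compactly supported fields, hence on all of $\Hs$.

The sequence $u^n(t)$ is bounded in $\Hs\cap W^{1,\infty}$, and by the above each of its limit points satisfies (S3). Since (S3) determines $u(t)$, the whole sequence converges. Then (S1) and (S2) follow by dominated convergence, and \eqref{uq} follows from \eqref{lip} by lower semicontinuity.
\end{proof}

\begin{prop}\label{P3}
If $\ep$ is small enough, the solution of Proposition \ref{P2} is the only admissible strong solution on $[0,T]$ with data $(\rho_0,u_0)$.
\end{prop}

\begin{proof}
Let $(\bar\rho,\bar u)$ be another one, with associated maps $Y$ and $\bar f$. Put
$$\delta=Y-X,\qquad w=\dot\delta=\int_0^t(f-\bar f)\,ds,\qquad\Xi=\sup_{0<t\le T}t^{-\frac14}\|w(t)\|.$$
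Then $\Xi<\infty$, $\delta$ is bounded, and $\|\delta(t)\|\le\Xi\,t^{5/4}$. Both $X(t)$ and $Y(t)$ are $(\ell(t),0)$-regular. We write $\cB_X$ and $\cB_Y$ for the corresponding forms.

\emph{Step 1.} We compare $\bar u$ with the velocity that the force $f$ would create in the configuration $Y$. Define
$$F(t,a)=\int\bigl[\Gamma(Y(a)-Y(b))-\Gamma(X(a)-X(b))\bigr]f(b)\,d\rho_0(b).$$
Write $x=X(a)-X(b)$ and $y=Y(a)-Y(b)$, so that $|\dot x|\le|x|/t$. By \eqref{ker} and \eqref{diff}, uniformly in $s>0$,
\begin{align*}
\bigl|\partial_t\bigl(\Gamma_s(y)-\Gamma_s(x)\bigr)\bigr|&\le|\dot y-\dot x||\na\Gamma_s(y)|+|\dot x||\na\Gamma_s(y)-\na\Gamma_s(x)|\\
&\lesssim\bigl(|\dot y-\dot x|+t^{-1}|y-x|\bigr)\bigl(|x|^{-2}+|y|^{-2}\bigr).
\end{align*}
Replace $\Gamma$ by $\Gamma_s$ in $F$, apply Lemma \ref{L2} to $\cB_X$ and $\cB_Y$, and let $s\to0$ by dominated convergence. We find that $F$ is locally absolutely continuous from $(0,T]$ to $H$, with
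$$\|F\|\lesssim N(f)\|\delta\|,\qquad\|\dot F\|\lesssim N(f)\|w\|+\bigl(t^{-1}N(f)+N(\dot f)\bigr)\|\delta\| .$$
By \eqref{uq}, summing over dyadic time intervals,
\begin{equation}\label{Fest}
\|F(t)\|+\int_0^t\|\dot F\|\,ds\lesssim\ep\,\Xi\,t^{\frac14}.
\end{equation}

\emph{Step 2.} Fix a time at which (S2) and (S3) hold for both solutions. By Lemma \ref{trace}, there is $\hat u\in\Hs$ such that
$$\int\na\hat u:\na\varphi\,dx=\langle f,\varphi(Y)-\varphi(X)\rangle\qquad\forall\,\varphi\in\Hs .$$
For $e\in\R^3$, test this identity with $\Gamma_s(x-\cdot)e$. Test (S3) for $u$ with $[\Gamma_s(x-\cdot)-\Gamma_s(x'-\cdot)]e$, which belongs to $L^2(\rho(t))$ by Lemma \ref{L1}. Letting $s\to0$, with \eqref{diff} and Lemma \ref{L2} providing domination, we get for all $x$ and $x'$
\begin{align*}
\hat u(x)&=\int[\Gamma(x-Y)-\Gamma(x-X)]f\,d\rho_0,\\
u(x)-u(x')&=\int[\Gamma(x-X)-\Gamma(x'-X)]f\,d\rho_0 .
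\end{align*}
Hence $u(Y)+\hat u(Y)=u(X)+F$. So $z=\bar u-u-\hat u\in\Hs$ satisfies $z(Y)=w-F\in H$. By Lemma \ref{trace}, also $z(X)\in H$. Thus $z$ is a test function for both solutions, and
$$\|\na z\|_{L^2}^2=\langle\bar f-f,z(Y)\rangle=-\langle\dot w,w-F\rangle .$$

\emph{Step 3.} It follows that $\frac12\frac d{dt}\|w-F\|^2\le\|\dot F\|\|w-F\|$. Since $w-F\to0$ as $t\to0$, \eqref{Fest} gives $\Xi\lesssim\ep\,\Xi$. For small $\ep$ this forces $\Xi=0$. Then $Y=X$ and $\bar f=f$, and $\bar u=u$ by (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
\emph{The data.} Write $r_j=2^j$, $\tau_j=\tau(r_j)$, $E_j=E(r_j)$ and $\tilde\ep_j=\ep_j+\ep_{j+1}$. Let $u^{(j)}=R_{\tau_j}u_0$, and define
$$z_j=u^{(j)}-u^{(j+1)},\qquad g_j=\tau_j^{-1}(u_0-u^{(j)})-\tau_{j+1}^{-1}(u_0-u^{(j+1)}).$$
By \eqref{EL}, $(z_j,g_j)\in V\times H$ satisfies \eqref{pair}, and $\|z_j\|+\tau_j\|g_j\|\lesssim\tilde\ep_jE_j$. As $n\to\infty$, $\|u^{(-n)}-u_0\|\to0$ by \eqref{epj}, and $u^{(n)}\to0$ in $\Hs$ by Lemma \ref{res}. So $\sum_{-n\le j<n}z_j\to u_0$ in $L^2_{\rm loc}(\rho_0)$, and the sums $\sum_{0\le j<n}z_j$ are bounded in $\Hs$.

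For each $n$, apply Lemma \ref{app} to the pairs with $-n\le j<n$, keeping zero pairs equal to zero. We obtain $Q_n\uparrow\R^3$, $h_n\to0$ and step functions $f_j(0)$. Put $v_j(0)=\cT(0)f_j(0)$ and $f(0)=\sum_jf_j(0)$. If the errors are taken small enough, then
$$\|v_j(0)\|+\tau_j\|f_j(0)\|\lesssim\tilde\ep_jE_j .$$
Moreover $v(0)\to u_0$ in $L^2_{\rm loc}(\rho_0)$, and $\langle\sum_{j\ge0}v_j(0),\sum_{j\ge0}f_j(0)\rangle$ is bounded in $n$.

\emph{Uniform bounds.} Solve \eqref{ode}. Let $v_j$ solve $\cT\dot v_j+v_j=0$ with the above initial value, and put $f_j=-\dot v_j$. By linearity $v=\sum v_j$ and $f=\sum f_j$. As long as $\Theta\le\kappa$, Proposition \ref{P1}(ii) gives
$$\|v_j\|\lesssim\tilde\ep_jE_j,\qquad\|f_j\|+\cF[f_j]\lesssim\tilde\ep_jE_j/(t+\tau_j).$$
For $r_j\le\ell$ we have $E_j\le(r_j/\ell)^{1/2}E$. For $r_j>\ell$ we have $E_j/\tau_j=k(r_j)^{-3/2}\le(\ell/r_j)^{3\eta}E/t$. Hence
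$$\cF[f]\lesssim\ep(t)E/t,\qquad\cR\lesssim\ep(t)\lesssim\ep .$$

Next, \eqref{Sb} with $r=\max\{r_j,\ell\}$ gives
\begin{equation}\label{uj}
\|\cS f_j\|_{L^\infty}\lesssim\tilde\ep_j\,\frac{E_j}{E(r)}\,\frac1{k(r)} .
\end{equation}
Summing, we get $A\|u\|_{L^\infty}\lesssim\ep(t)$. Now let $\mu(S)\le m(s)$. If $s\ge\ell$, then
$$\int_S|v|\,d\mu\lesssim\ep\sum_{r_j\le s}m(s)^{\frac12}E_j+\ep\sum_{r_j>s}\frac{m(s)}{k(r_j)}\lesssim\ep s^2 .$$
If $s<\ell$, the same bound follows from $\|v\|_\infty\lesssim\ep/k(\ell)\le\ep/k(s)$. So $[v]\lesssim\ep$, and $\mathfrak b\lesssim\ep$ by Lemma \ref{L3}. Together with \eqref{lip}, this shows that $\Theta\le C\ep$ as long as $\Theta\le\kappa$.

At $t=0$, \eqref{uj} holds with $r=r_j$. The same computation then gives $[v(0)]\lesssim\ep$, and Lemma \ref{L3} with $\ell\to0$ gives $\Theta(0+)\le C\ep$. If $C\mathfrak c\le\kappa/2$, continuity shows that the solution is global, with $\Theta\le\kappa/2$.

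\emph{Conclusion.} Apply Proposition \ref{P1}(ii) separately to $\sum_{j\ge0}v_j$ and $\sum_{j<0}v_j$. For the first sum, $\langle\cT\phi,\phi\rangle$ is bounded by its initial value. For the second it is nonincreasing and its time integral is $\lesssim\ep^2E_0^2$. By Lemma \ref{L4}, $\|\na u^n\|_{L^2}^2$ has the bounds required in Proposition \ref{P2}.

Propositions \ref{P2} and \ref{P3} now give existence and uniqueness, and \eqref{estF} passes to the limit. Finally, \eqref{estq} follows from Young's convolution inequality and $d\tau/\tau\le2\,dr/r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\omega(r)=C_0(1+r^{-\alpha})$. Since $|\dot\Delta_ju_0|\lesssim G_{2^{-j}}*|\dot\Delta_ju_0|$, \eqref{Gs} gives
\begin{equation}\label{bern}
\|\dot\Delta_ju_0\|\lesssim\omega(2^{-j})^{\frac12}\|\dot\Delta_ju_0\|_{L^2}.
\end{equation}
In all three cases the high frequencies of $u_0$ therefore converge in $H$, and its low frequencies converge in $\Hs$.

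(1) Let $\beta_j=\omega(2^{-j})2^{j/2}\|\dot\Delta_ju_0\|_{L^2}$. Use \eqref{Ra} with $z=\dot S_Ju_0$ and $\theta=\tau(2^{-J})$. By \eqref{bern},
$$\ep_{-J}\lesssim\sum_{j\ge J}2^{\frac{J-j}2}\beta_j+\sum_{j<J}2^{(\frac12-\alpha)(j-J)}\beta_j ,$$
which proves (1).

(2), (3) Let $\mathcal N$ be the norm in the statement. For $r\ge1$, the same splitting at $2^{-J}=r$ gives $\|u_0-R_{\tau(r)}u_0\|\lesssim\mathcal Nr^{1/2}\approx\mathcal NE(r)$. For $r\le1$ we have $E(r)\approx\tau(r)^{s/2}$ with $s=\frac{1+\alpha}{2-\alpha}$. In (2), $s=1$ and \eqref{Ra} with $z=u_0$ suffices.

In (3), split $u_0$ at $2^{-J}\approx\tau(r)^{1/2}$. Apply \eqref{Ra} to the high frequency part, with $z$ equal to that part. Apply \eqref{Rb} to $\dot S_Ju_0$, with $g=-(\Delta\dot S_Ju_0)\,dx/d\rho_0$, for which $\|g\|\le c_0^{-1/2}\|\Delta\dot S_Ju_0\|_{L^2}$. Since $1<s<2$, both contributions are $\lesssim\mathcal N\tau(r)^{s/2}$.
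\end{proof}

\section{The proof of Theorem \ref{thmD}}\label{S4}
In case (D) the bound $t\Lambda\lesssim\ep$ is not enough, because \eqref{reg} has no room for a loss. We need $\int_0^\infty\Lambda\,dt\lesssim\ep$. Near $t=0$ this comes from pairing a square function of the solution with $\int_0^1\omega\,dr<\infty$.

\begin{prop}\label{P4}
Assume {\rm(D)}. Let $\|v(0)\|+\|f(0)\|\le2\ep$ in \eqref{ode}, and let $\kappa$ be small enough. If $\Theta\le\kappa$ on $(0,T]$, then $\Theta+\cR+(1+t)\|f\|\lesssim\ep$ on $(0,T]$.
\end{prop}

\begin{proof}
\emph{Step 1.} We have $A(\ell(t))\lesssim(1+t)^{1/2}$. Proposition \ref{P1} with $t_0=1$ gives
$$\|v\|\lesssim\ep,\qquad\|f\|+\cF[f]\lesssim\frac\ep{1+t},\qquad t\|\na u\|_{L^\infty}+t\Lambda\lesssim\cR\lesssim\ep(1+t)^{-\frac14}.$$
By \eqref{Sb} with $r=\ell(1+t)$, $\|u\|_{L^\infty}\lesssim\ep(1+t)^{-3/4}$. Hence $A\|u\|_{L^\infty}\lesssim\ep$, and Lemma \ref{L2} with $r=1$ gives $\mathfrak b\lesssim\ep$. Since $\|\na u\|_{L^\infty}\lesssim\Lambda$, it remains to prove $\int_0^T\Lambda\,dt\lesssim\ep$ when $T\le1$.

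\emph{Step 2.} Let $\cD=\langle\cT\dot f,\dot f\rangle$. Testing the first equation in \eqref{eqs} with $\dot f$ gives
$$\tfrac d{dt}\langle(1+\cT')f,f\rangle+2\cD=\langle\cT''f,f\rangle\lesssim\Lambda\ep^2 .$$
As $\int_0^T\Lambda\,dt\le\kappa$, we get $\int_0^T\cD\,dt\lesssim\ep^2$. Also $\int_0^Tt\Lambda^2dt\le\kappa^2$. Multiplying \eqref{en} for $\psi=\dot f$ by $t$, we obtain
$$\int_0^Tt\|\dot f\|^2dt\lesssim\int_0^T\bigl(\cD+t\Lambda^2\|f\|^2\bigr)dt\lesssim\ep^2 .$$
Then \eqref{wen} with $n=3$, \eqref{eq3} and \eqref{F3} give $\int_0^Tt^3\|\ddot f\|^2dt\lesssim\ep^2$. In summary,
\begin{equation}\label{sq}
c(t):=(t\cD)^{\frac12}+t\|\dot f\|+t^2\|\ddot f\|+t\Lambda\|f\|\quad\text{satisfies}\quad\int_0^Tc^2\,\frac{dt}t\lesssim\ep^2 .
\end{equation}

\emph{Step 3.} We now use \eqref{Sa} with $r=\ell(t)$ in place of \eqref{Sb}. By \eqref{F3}, $\|\cT\ddot f\|\lesssim c/t$. So, pointwise,
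$$|\cT\dot f|\lesssim\cP\dot f+m^{-\frac12}c,\qquad|\cT\ddot f|\lesssim\cP\ddot f+m^{-\frac12}c/t .$$
In the kernel of $\cT'$, use $|v(a)-v(b)|\le d/t$ for $d\le\ell$ and $\|v\|_\infty\le1/k$ for $d>\ell$. This gives
$$|\cT'\dot f|\lesssim t^{-1}\cP\dot f+(kE)^{-1}\|\dot f\|\le t^{-1}\cP\dot f+m^{-\frac12}c/t .$$
By \eqref{Tinf}, $|\cT''f|\lesssim\kappa\Lambda/(tA)$. The second equation in \eqref{eqs} therefore yields
$$|\dot f|\lesssim\cP\ddot f+t^{-1}\cP\dot f+t^{-1}\bigl(m^{-\frac12}c+\kappa\Lambda/A\bigr).$$
Apply $\cP$ and use \eqref{Sc}. We get $\|\cP\dot f\|_\infty\lesssim m^{-1/2}c+\kappa\Lambda/A$. By $f=-\cT\dot f-\cT'f$ and \eqref{Tinf}, the same bound holds for $\|f\|_\infty$.

Inserting this into $\Lambda=A\|f\|_\infty+\|f\|/E$ and absorbing the term $\kappa\Lambda$, we arrive at
$$t\Lambda\lesssim Ak^{\frac12}c+k^{\frac32}\|f\| .$$
For $t\le1$ we have $k\le A\lesssim1$, and $\int_0^1k\,dt/t\lesssim1$ by \eqref{chg}. The Cauchy--Schwarz inequality and \eqref{sq} give $\int_0^T\Lambda\,dt\lesssim\ep$.
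\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Lemma \ref{app}, applied to $(u_0,g)$, provides data for \eqref{ode} with $\|v^n(0)\|+\|f^n(0)\|\le2\ep$ and $v^n(0)\to u_0$ in $H$. By \eqref{Sb} and Lemma \ref{L2} with $r=1$, $\Theta(0+)\lesssim\ep$. For small $\mathfrak c$, Proposition \ref{P4} and continuity show that these solutions are global, with $\Theta\le\kappa/2$. By Lemma \ref{L4} and Proposition \ref{P1}(ii), $\|\na u^n\|_{L^2}^2\le\|v^n(0)\|\|f^n(0)\|$. Propositions \ref{P2} and \ref{P3} give existence and uniqueness, and \eqref{estD} follows from Fatou's lemma.

Finally, let $\rho_0\ge c_0\,dx$ and let $u_0\in H^2$ be divergence free. Then \eqref{pair} holds with $g=-(\Delta u_0)\,dx/d\rho_0$, and $\|g\|\le c_0^{-1/2}\|\Delta u_0\|_{L^2}$. Also $\|u_0\|\lesssim\|u_0\|_{H^1}$ by \eqref{Gs} and \eqref{tr}.
\end{proof}

\section{The proof of Theorem \ref{thmN}}\label{S5}
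The idea is that a one-sided concentration of mass, when accelerated, exerts an infinite torque on the fluid at its center. In a Lipschitz flow such a point cannot accelerate, and we make these points dense.

\emph{Step 1: the density.} For a unit vector $n$, let $\nu_n(y)=\omega(|y|)$ if $|y|<1$ and $y\cdot n>0$, and $\nu_n(y)=0$ otherwise. Since $\omega$ is a profile,
$$\int_{B(x,r)}\nu_n\,dy\le\int_{B(0,r)}\omega(|y|)\,dy\le8m(r).$$
Choose distinct points $x_i$ and vectors $n_i\in\{e_1,e_2\}$ such that both $\{x_i:n_i=e_1\}$ and $\{x_i:n_i=e_2\}$ are dense in $\R^3$. Set
$$\nu=\sum_{i\ge1}c_i\,\nu_{n_i}(\cdot-x_i),$$
where $0<c_i\le2^{-i-3}$ is so small that
$$c_i\int\nu_{n_i}(y-x_i)|y-x_j|^{-2}dy\le2^{-i}\qquad\forall\,j<i .$$
Then $\nu$ has the required growth. Moreover, for every $i$ the density $1+\nu-c_i\nu_{n_i}(\cdot-x_i)$ integrates $|\cdot-x_i|^{-2}$ locally.

\emph{Step 2: the torque.} Let $(\rho,u)$ be as in the statement and put $L=\|\na u\|_{L^\infty}$. After shrinking $T$, we may assume that $\beta=\int_0^TL\,dt$ is as small as we please. The flow $X$ is defined everywhere and is bi-Lipschitz. Call $t\in(0,T)$ good if $u(t)\in W^{1,\infty}$ and (S2) holds at $t$.

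Fix $i$, and let $v=u_0-\int_0^tf\,ds$. Put
$$y=a-x_i,\qquad Z=X(t,a)-X(t,x_i),\qquad W(t)=u(t,X(t,x_i)).$$
Then $|y|/2\le|Z|\le2|y|$, and at good times $|v-W|\le2L|y|$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $s>0$ put
$$\Psi(x)=\bigl(\chi(|x|)-\chi(|x|/s)\bigr)\frac x{|x|^3}.$$
For $e\in\R^3$, the field $e\times\Psi$ is smooth, compactly supported and divergence free. As $x/|x|^3$ is harmonic, $\int|x||\Delta\Psi|\,dx\le C$ uniformly in $s$. Test (S3) with $e\times\Psi(\cdot-X(t,x_i))$ and integrate by parts, subtracting $W$ from $u$. This gives
$$\Bigl|\int\Psi(Z)\times f\,d\rho_0\Bigr|\le CL .$$

Let $I(t)=\int\Psi(Z)\,d\rho_0$ and $J(t)=\int\Psi(Z)\times v\,d\rho_0$. We have $|\Psi(Z)|\le C|y|^{-2}$, $|\partial_t\Psi(Z)|\le CL|y|^{-2}$ and $\int_{|y|\le4}|y|^{-1}d\rho_0<\infty$. So for a.e.\ $t$, uniformly in $s$,
$$J=I\times W+O(L),\qquad\dot J=\dot I\times W+O(L+L^2).$$
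The first relation holds at every good time. Let $t_1<t$ be good and put $\widetilde W=W-W(t_1)$. It follows that
\begin{equation}\label{torq}
I(t)\times\widetilde W(t)=\int_{t_1}^t\dot I\times\widetilde W\,dt'+O(1)\qquad\text{as }s\to0 .
\end{equation}

Let $\Sigma=\int|\Psi(y)|\,d\rho_0$. Since $\int_0^1\omega\,dr=\infty$, Step 1 shows that $\Sigma\to\infty$ and $I(0)/\Sigma\to n_i/2$ as $s\to0$. Since $\omega$ is doubling, for small $s$
$$|\dot I|\le CL\int_{s/2\le|y|\le4}|y|^{-2}d\rho_0\le CL\Sigma,$$
with an absolute constant $C$. Hence $|I(t)-I(0)|\le C\beta\Sigma$. Dividing \eqref{torq} by $\Sigma$ and letting $s\to0$, we obtain
\begin{equation}\label{cone}
|n_i\times\widetilde W(t)|\le C\beta|\widetilde W(t)|+C\int_{t_1}^tL|\widetilde W|\,dt' .
\end{equation}

\emph{Step 3: conclusion.} At good times, $u(t,X(t,a))$ is continuous in $a$. Also $L\|u\|_{L^\infty}\in L^1(t_1,T)$, because $\|u\|_{L^\infty}\le C(\|\na u\|_{L^2}+L)$. By density, \eqref{cone} therefore holds along every trajectory, with both $e_1$ and $e_2$ in place of $n_i$.

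Since $|\widetilde W|\le|e_1\times\widetilde W|+|e_2\times\widetilde W|$ and $\beta$ is small, Gronwall's lemma gives $\widetilde W=0$. Thus $f=0$. Then (S3) gives $u=0$, and (S2) gives $u_0=0$. \qed

\appendix
\section{Tool box on the Stokeslet and traces}\label{SA}
The Stokeslet is $\Gamma(x)=\frac1{8\pi}\bigl(|x|^{-1}{\rm Id}+|x|^{-3}x\otimes x\bigr)$. We have $\Gamma_h=\int_{h^2}^\infty O_s\,ds$, where the kernel $O_s$ of $e^{s\Delta}\mathbb P$ satisfies $|\na^iO_s(x)|\le C_i(\sqrt s+|x|)^{-3-i}$; see \cite[Chapter 11]{LR}. Hence, with $d=h+|x|$,
\begin{equation}\label{ker}
|\na^i\Gamma_h(x)|\le C_id^{-1-i},\qquad|\Gamma_h-e^{r^2\Delta}\Gamma_h|(x)\le C\min\{d^{-1},r^2d^{-3}\}.
\end{equation}
It follows that, uniformly in $s\ge0$,
\begin{equation}\label{diff}
|\Gamma_s(x)-\Gamma_s(y)|+|x||\na\Gamma_s(x)-\na\Gamma_s(y)|\le C|x-y|\bigl(|x|^{-2}+|y|^{-2}\bigr).
\end{equation}
Indeed, use the mean value theorem if $|x-y|\le\frac12\max\{|x|,|y|\}$, and bound each term separately otherwise. Inequalities of this type are standard for the transport--Stokes system; see \cite{MS}.

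Let $G_s(x)=s^{-3}(1+|x|/s)^{-4}$. If $X$ is $(\ell,h)$-regular and $s\ge h$, dyadic shells give $\int G_s(X-x)\,d\mu\lesssim\omega(s)\max\{1,\ell/s\}^\eta$ for all $x$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Gs}
\|(G_s*|\psi|)(X)\|\lesssim\omega(s)^{\frac12}\max\{1,\ell/s\}^{\frac\eta2}\|\psi\|_{L^2}.
\end{equation}
For the identity map, $\ell$ may be taken arbitrarily small.

\begin{lem}\label{trace}
Let $X$ be $(\ell,h)$-regular, $r\ge\max\{\ell,h\}$ and $\varphi\in\Hs$. If $h=0$, then $\varphi(X)=\lim_{s\to0}\varphi_s(X)$ exists $\mu$-a.e. In all cases
\begin{equation}\label{tr}
\|\varphi_h(X)-\varphi_r(X)\|\lesssim\tau(r)^{\frac12}\|\na\varphi\|_{L^2}.
\end{equation}
If $Y$ is $(\ell,0)$-regular and $|X-Y|\le r$, the same bound holds for $\|\varphi_h(X)-\varphi(Y)\|$.
\end{lem}
\begin{proof}
We have $|\partial_s\varphi_s|\lesssim G_s*|\na\varphi|$. Integrate \eqref{Gs} over $h<s<r$ and use $\omega(s)(r/s)^\eta\le\omega(r)(r/s)^{5/4}$. This gives the existence of the limit and \eqref{tr}. For the last assertion, use \eqref{tr} for $X$ and for $Y$, together with $|\varphi_r(X)-\varphi_r(Y)|\lesssim r\,(G_r*|\na\varphi|)(X)$.
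\end{proof}

Since $\|\varphi_1\|_{L^\infty}\lesssim\|\na\varphi\|_{L^2}$, the space $\Hs$ maps continuously into $L^2_{\rm loc}(\rho_0)$. So $V$ is a Hilbert space. It contains the smooth compactly supported divergence free fields, and is therefore dense in $\Hs$.

\begin{lem}\label{res}
For $u_0\in\Hs+H$, the minimizer $R_\theta u_0$ exists, is unique and depends linearly on $u_0$. It satisfies
\begin{gather}
\theta\int\na R_\theta u_0:\na\varphi\,dx=\langle u_0-R_\theta u_0,\varphi\rangle\qquad\forall\,\varphi\in V,\label{EL}\\
\|u_0-R_\theta u_0\|\le\|u_0-z\|+\theta^{\frac12}\|\na z\|_{L^2}\qquad\forall\,z\in\Hs,\label{Ra}
\end{gather}
and $R_\theta u_0\to0$ in $\Hs$ as $\theta\to\infty$. If $u_0\in\Hs$ and $g\in H$ satisfy \eqref{pair}, then
\begin{equation}\label{Rb}
\|u_0-R_\theta u_0\|\le\theta\|g\| .
\end{equation}
\end{lem}
\begin{proof}
Choose $z_0\in\Hs$ with $u_0-z_0\in H$. The functional is finite exactly on $z_0+V$, where it is quadratic and coercive. This gives the first assertions and \eqref{EL}, and \eqref{Ra} follows from minimality. Minimality also gives
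$$\limsup_{\theta\to\infty}\|\na R_\theta u_0\|_{L^2}\le\inf_{\varphi\in V}\|\na(z_0-\varphi)\|_{L^2}=0 .$$
For \eqref{Rb}, take $\varphi=u_0-R_\theta u_0$ in \eqref{EL} and \eqref{pair}. Then $\|\varphi\|^2+\theta\|\na\varphi\|_{L^2}^2=\theta\langle g,\varphi\rangle$.
\end{proof}

\begin{lem}\label{app}
Let finitely many pairs $(z,g)\in V\times H$ satisfy \eqref{pair}, with $z$ in place of $u_0$, and let $\delta>0$. For every sufficiently large cube $Q$ centered at $0$, and then every sufficiently fine partition, each pair has a step function $\tilde g$, supported in $Q$, such that
$$\|\tilde g-g\|+\|1_Q\cT(0)\tilde g-z\|\le\delta .$$
Here $\cT(0)$ is the operator associated with $X=\pi$.
\end{lem}
\begin{proof}
Let $z^Q$ minimize $\mathcal J_Q(\varphi)=\|1_Q(\varphi-z-g)\|^2+\|\na\varphi\|_{L^2}^2$ over $\Hs$, and put $g^Q=1_Q(z+g-z^Q)$. By \eqref{pair}, $z$ is the unique minimizer of $\mathcal J_{\R^3}$, and $\mathcal J_Q(z^Q)\le\mathcal J_{\R^3}(z)$. By lower semicontinuity, the only weak limit point of $(z^Q,g^Q)$ in $\Hs\times H$ as $Q\uparrow\R^3$ is $(z,g)$. The norms converge too, so the convergence is strong. In particular $1_Qz^Q\to z$ in $H$.

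Now fix $Q$. The Euler--Lagrange equation reads $\int\na z^Q:\na\varphi\,dx=\langle g^Q,\varphi\rangle$ for all $\varphi\in\Hs$. By Lemma \ref{L1}, $|a-\cdot|^{-1}$ is bounded in $L^2(\rho_0|_Q)$ uniformly in $a$. Testing with $\Gamma_s(a-\cdot)e$ and letting $s\to0$, we get
$$z^Q(a)=\int\Gamma(a-b)g^Q(b)\,d\rho_0(b).$$
Let $\tilde g$ consist of the $\rho_0$-averages of $g^Q$ over the cells. Then $\tilde g\to g^Q$ in $H$ as $h\to0$, and
$$\cT(0)\tilde g(a)=\int\Gamma_h(\pi(a)-\pi(b))\,g^Q(b)\,d\rho_0(b).$$
This kernel is $\lesssim|a-b|^{-1}$ by \eqref{ker}, and it tends to $\Gamma(a-b)$. So $\cT(0)\tilde g\to z^Q$ pointwise and boundedly on $Q$, hence in $L^2(\rho_0|_Q)$.
\end{proof}

\end{document}
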